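\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\real}{{\mathbb R}}

\begin{document}

\title{A short proof of the tree-likeness of hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamann showed that a proper hyperbolic geodesic space whose boundary has finite Assouad dimension contains a rooted $\real$-tree whose rays from the root are uniformly quasi-geodesic and reach every boundary point, each a bounded number of times.
We give a short proof: the tree of lightest paths for random, slowly decaying weights has these properties almost surely.
The resulting bound is linear in the dimension, and finite Hausdorff dimension suffices.
\end{abstract}

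\section{Introduction}

A hyperbolic space can be compared with a tree in two ways, both going back to Gromov~\cite{gromov}.
One may ask for a tree whose paths are close to geodesics of the space, or for a tree whose boundary maps finite-to-one onto the boundary of the space.
For locally finite graphs whose boundary has finite Assouad dimension, Hamann~\cite{HamannGraphs} found trees of the second kind among the spanning trees.
In~\cite{Hamann} he met both demands at once.
Every proper hyperbolic geodesic space $X$ whose boundary has finite Assouad dimension contains a rooted $\real$-tree $T$ such that
\begin{itemize}
\item the rays of $T$ that start at the root are uniformly quasi-geodesic;
\item the inclusion induces a continuous surjection $\partial T\to\partial X$ whose fibres are bounded in terms of the dimension;
\item for some $\Delta$, the $\Delta$-neighbourhood of $T$ is all of $X$ if $X$ is visual, and in general its complement contains no geodesic of infinite length.
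\end{itemize}

His proof, the only one we know of, adds rays to the tree one at a time.
Their order is determined by multiplicities in a sequence of covers of $\partial X$, and one has to follow how far a chain of attachments can drift along the boundary.
A separate analysis shows that the rays are quasi-geodesic, and the general case is reduced to the visual one by means of hyperbolic approximations.
The bound obtained for the fibres is $N^{2+\log_2(8N^2)}$, where $N$ is the doubling constant of $\partial X$.

\medskip

Here we define the tree in one step.
We draw a fine graph in $X$, give its edges random weights that decay exponentially with the distance from the root, and take the lightest paths from the root.
As the decay is slow, these paths are quasi-geodesic.
As it is exponential, rays to a common boundary point have the same total weight.
Thus $k+1$ such rays impose $k$ equations on the weights, and a boundary of dimension less than $k$ is too small for that to happen anywhere.

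The proof quotes only textbook facts about hyperbolic spaces, and it does not distinguish visual spaces from others.
It also gives somewhat more (Theorem~\ref{thm_main}).
The fibres have at most $1+175\dim(\partial X)$ elements, where the dimension may be that of Assouad or of Hausdorff; the quasi-geodesic constants depend only on the hyperbolicity constant; and $T$ comes within any prescribed distance of every point of $X$.

\medskip

The ingredients have been used before.
The construction closest to ours is that of Basu and Mj~\cite{BasuMj}, who study the tree of lightest paths for independent, identically distributed weights on a Cayley graph of a hyperbolic group.
They show that its boundary maps onto that of the group, with a bound on the fibres for each fixed Cayley graph.
Decaying weights are due to Floyd~\cite{Floyd}.
That slow decay keeps lightest paths close to geodesics is an idea of Gromov~\cite[Section~7.2]{gromov}, see also Gerasimov and Potyagailo~\cite{GP}.
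Lemma~\ref{lem_graph} is an embedded version of the usual approximation of a geodesic space by a graph, and Lemma~\ref{lem_taut} is a standard local-to-global argument, compare~\cite[Chapitre~5]{GhH} and~\cite{Delzant}.
We estimate the probability of near ties as in the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV}, and we use the Hausdorff dimension in the spirit of Szpilrajn~\cite{Szpilrajn}.

\medskip

The last section explains why a linear bound is best possible.

\section{Hyperbolic spaces}

We fix our notation and recall the facts that we need; see \cite[Chapter~III.H]{BH} or~\cite{GhH} for proofs.

Let $X$ be a geodesic metric space that is \emph{proper}, so its closed balls are compact.
It is \emph{$\delta$-hyperbolic} if each side of each geodesic triangle lies in the closed $\delta$-neighbourhood of the other two.
We always take $\delta>0$, which is no restriction.
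Fix a \emph{root} $r\in X$ and write
\[|x|:=d(r,x),\qquad (x,y):=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr).\]
The \emph{boundary} $\partial X$ consists of the sequences $(x_i)$ with $(x_i,x_j)\to\infty$, where $(x_i)$ and $(y_j)$ are identified if $(x_i,y_j)\to\infty$.
The product extends to $\widehat X:=X\cup\partial X$ by $(a,b):=\inf\liminf_{i,j}(x_i,y_j)$, the infimum being over all sequences that represent $a$ and $b$; points of $X$ are represented by constant sequences.
The space $\widehat X$ is compact and metrizable, and a sequence $(z_n)$ in it converges to $\eta\in\partial X$ if and only if $(z_n,\eta)\to\infty$.
Every boundary point is the limit of a geodesic ray from~$r$.

Since $(x,y)\le d(r,[x,y])\le(x,y)+2\delta$ for every geodesic $[x,y]$, see \cite[(22.4)]{Woess}, hyperbolicity gives
\begin{equation}\label{eq_product}
(a,c)\ge\min\{(a,b),(b,c)\}-3\delta\qquad\text{for all }a,b,c\in\widehat X.
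\end{equation}
For points of $X$, and with an arbitrary point $o$ as the root, this reads
\begin{equation}\label{eq_four}
d(o,y)+d(x,z)\le\max\{d(o,x)+d(y,z),\ d(o,z)+d(x,y)\}+6\delta.
\end{equation}

For all small $\varepsilon>0$ there are a metric $d_\varepsilon$ on $\partial X$ and a constant $c_0>0$ with
\begin{equation}\label{eq_visual}
c_0\exp(-\varepsilon(\eta,\xi))\le d_\varepsilon(\eta,\xi)\le\exp(-\varepsilon(\eta,\xi))\qquad\text{for all }\eta,\xi\in\partial X.
\end{equation}
As in~\cite{Hamann}, we equip $\partial X$ with any such metric for which $\exp(\varepsilon\delta)\le\sqrt2$.

A path or ray is \emph{$(\lambda,c)$-quasi-geodesic} if the ends of each of its subpaths have distance at least $\ell/\lambda-c$, where $\ell$ is the length of the subpath.

\begin{prop}[Morse lemma]\label{prop_Morse}
There is a constant $\kappa=\kappa(\delta,\lambda,c)$ such that a $(\lambda,c)$-quasi-geodesic path and a geodesic with the same ends lie in the $\kappa$-neighbourhoods of each other.
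The same holds for rays with the same starting point and the same limit.\qed
\end{prop}

An \emph{$\real$-tree} is a geodesic space in which any two points are joined by only one arc.
By an \emph{$\real$-tree in $X$} we mean a subset $T$ whose induced path metric makes it an $\real$-tree and defines the subspace topology.
If $r\in T$, we identify $\partial T$ with the set of rays in $T$ that start at~$r$.
If the inclusion extends to a continuous map $\iota\colon\widehat T\to\widehat X$ with $\iota(\partial T)\subseteq\partial X$, then the restriction $\partial T\to\partial X$ is the \emph{canonical map}.

\section{The Assouad dimension}

Let $Z$ be a bounded metric space.
Its \emph{Assouad dimension} $\dim_A(Z)$ is the infimum of those $s\ge0$ for which there is a $C$ such that, whenever $0<a\le b$, every subset with all distances between distinct points in $[a,b]$ has at most $C(b/a)^s$ elements.
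We shall use only the following consequence of $s>\dim_A(Z)$.
\begin{itemize}
\item[$(*)$] For every $\theta>0$, the space $Z$ is covered by countably many closed balls whose radii $\varrho_j>0$ satisfy $\sum_j\varrho_j^s<\theta$.
\end{itemize}
Indeed, let $\dim_A(Z)<s'<s$.
A maximal set of points at mutual distances at least $\varrho$ has $O(\varrho^{-s'})$ elements as $\varrho\to0$, and the balls of radius $\varrho$ around them cover~$Z$.

The infimum of all $s>0$ that satisfy $(*)$ is the \emph{Hausdorff dimension} $\dim_H(Z)$.
So $\dim_H(Z)\le\dim_A(Z)$, and $(*)$ holds for every $s>\dim_H(Z)$.

\section{Construction of the $\real$-tree}\label{sec_construction}

Throughout this section $X$ is a proper $1$-hyperbolic geodesic space with root $r$, and $0<\Delta\le\frac1{25}$.

A \emph{graph in $X$} consists of points, its vertices, and of arcs between them, its edges, such that no inner point of an edge is a vertex or lies on another edge.
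A \emph{walk} in it is a finite concatenation of subarcs of edges, and a \emph{path} is a walk that visits no point twice.
Every walk contains a path with the same ends.

\begin{lem}\label{lem_graph}
There is a graph $G$ in $X$ that has $r$ as a vertex and satisfies the following.
\begin{enumerate}[\upshape (a)]
\item Every edge is a geodesic of length at most $1$, and every bounded set meets only finitely many edges;
\item every point of $X$ has distance at most $\Delta$ from some vertex;
\item any two points $x,y\in G$ are joined by a path in $G$ of length at most $\frac54d(x,y)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V\ni r$ be a maximal set of points at mutual distances at least $\Delta$.
Since $X$ is proper, bounded subsets of $V$ are finite.
Enumerate the pairs of points of $V$ at distance at most $10\Delta$.
We join the $n$-th pair by a geodesic $g_n$, as follows.
Start with any geodesic $g$ between the two points.
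For $j=1,\dots,n-1$ in turn, if $g$ meets $g_j$, replace the part of $g$ between its first and its last point on $g_j$ by the corresponding part of~$g_j$.
After step $j$, the curve $g$ is still a geodesic, and it consists of finitely many segments each of which either lies in one of $g_1,\dots,g_j$ or has no inner point on any of them.
Let $g_n$ be the final~$g$.

Let $G:=V\cup\bigcup_n g_n$, and take as vertices the points of $V$ and the ends of the segments that make up the~$g_n$.
A bounded set meets only finitely many $g_n$, so $G$ is a graph with (a).
The maximality of $V$ gives~(b).

For (c), walk in $G$ for at most $5\Delta$ from $x$ to some $u\in V$, and likewise from $y$ to some $v\in V$.
Cut a geodesic $[u,v]$ into pieces of length at most $8\Delta$, using at most $d(u,v)/(8\Delta)$ cut points, and move each cut point by at most $\Delta$ to a point of~$V$.
Consecutive points are now equal or joined by some~$g_n$.
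This gives a $u$--$v$ walk of length at most $\frac54d(u,v)$, and hence an $x$--$y$ walk of length at most $10\Delta+\frac54(d(x,y)+10\Delta)\le\frac54d(x,y)+1$.
\end{proof}

Put $\alpha:=\frac1{500}$.
For the edges $e$ of $G$ choose numbers $U_e\in[1,\frac{11}{10}]$ independently and uniformly at random.
The \emph{weight} of a walk $W$ is the arc length integral
\[w(W):=\int_W U(x)\exp(-\alpha|x|)\,ds,\]
where $U(x):=U_e$ for inner points $x$ of~$e$.
In particular, the weights $w(e)$ of the edges are independent, and each has a bounded density.

Call a path in $G$ \emph{taut} if the ends of each of its subpaths of length $50$ have distance more than $32$ in~$X$.

\begin{lem}\label{lem_taut}
Every taut path is $(25,27)$-quasi-geodesic.
\end{lem}

\begin{proof}
Consider a subpath of length $\ell$, and let $m:=\lfloor\ell/25\rfloor$.
For $0\le i\le m$ let $x_i$ be its point at arc length $25i$, and put $a_i:=d(x_0,x_i)$.
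For $0<i<m$, tautness and~\eqref{eq_four} give
\[a_i+32<a_i+d(x_{i-1},x_{i+1})\le\max\{a_{i-1},a_{i+1}\}+25+6.\]
As $a_1\ge a_0$, it follows inductively that $a_{i+1}>a_i+1$ for these~$i$.
So $a_m\ge m-1$, and the ends of the subpath have distance at least $m-1-25\ge\ell/25-27$.
\end{proof}

\begin{lem}\label{lem_lightest}
Between any two vertices of $G$ there is a path of least weight, and every such path is taut.
\end{lem}

\begin{proof}
Let $P$ be a path that is not taut.
It has a subpath $Q$ of length $50$ whose ends have distance at most~$32$.
By Lemma~\ref{lem_graph}(c), these ends are joined by a path $Q'$ of length at most~$41$.
The closed walk formed by $Q$ and $Q'$ has length less than $100$, and hence diameter less than~$50$.
If $\mu$ is the minimum of $\exp(-\alpha|x|)$ on it, then
\[w(Q')\le41\cdot\tfrac{11}{10}\cdot\exp(50\alpha)\,\mu<50\mu\le w(Q).\]
Replacing $Q$ by $Q'$ and passing to a path inside the resulting walk, we obtain a path with the same ends as $P$ that is lighter than $P$ and shorter by at least~$9$.

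So lightest paths are taut.
Moreover, finitely many such replacements turn any path into a taut one that is no heavier.
By Lemmas~\ref{lem_taut} and~\ref{lem_graph}(a) there are only finitely many taut paths between two given vertices, so one of them has least weight among all paths between these vertices.
\end{proof}

There are countably many paths between vertices, so almost surely no two of them with the same ends have the same weight.
We assume this from now on.
Then every vertex $v$ is joined to $r$ by a unique lightest path $P_v$, and $P_u\subseteq P_v$ for every vertex $u$ on~$P_v$.
Hence
\[T:=\bigcup_v P_v\]
is a spanning tree of~$G$.
By Lemma~\ref{lem_graph}(a), it is an $\real$-tree in $X$ and $\widehat T$ is compact.
By Lemmas~\ref{lem_taut} and~\ref{lem_lightest}, all its paths and rays from $r$ are $(25,27)$-quasi-geodesic.

\begin{lem}\label{lem_map}
The canonical map $\partial T\to\partial X$ exists and is surjective.
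\end{lem}

\begin{proof}
Let $\kappa:=\kappa(1,25,27)$ and $K:=\kappa+3$.
For $x\in T$ and $z\in\widehat T$ write $x\preceq z$ if $x$ lies on the path or ray in $T$ from $r$ to~$z$.
If $x\preceq z\in T$, then $x$ is within $\kappa$ of a geodesic $[r,z]$ by Proposition~\ref{prop_Morse}, and so $(x,z)\ge|x|-\kappa$.
By~\eqref{eq_product}, any two points $z,z'\succeq x$ of $T$ satisfy $(z,z')\ge|x|-K$.
Thus every ray $\pi\in\partial T$ converges to a point $\iota(\pi)\in\partial X$.
With $\iota(z):=z$ for $z\in T$, and using~\eqref{eq_product} to pass to the limit along rays, we have
\begin{equation}\label{eq_above}
(x,\iota(z))\ge|x|-K\qquad\text{whenever }x\preceq z\in\widehat T.
\end{equation}

Let $x$ lie on $\pi\in\partial T$.
The points $z\succeq x$ form a neighbourhood of $\pi$, and they satisfy $(\iota(z),\iota(\pi))\ge|x|-K-3$.
As $|x|$ can be arbitrarily large, $\iota$ is continuous.
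Its image is therefore compact and contains the closure of $T$ in $\widehat X$, which includes $\partial X$ by Lemma~\ref{lem_graph}(b).
\end{proof}

It remains to count the rays to a boundary point.

\begin{lem}\label{lem_count}
Let $k$ be an integer with $k>500\,\varepsilon\dim_H(\partial X)$.
Then almost surely every point of $\partial X$ has at most $k$ preimages in $\partial T$.
\end{lem}

\begin{proof}
Fix distinct edges $e_0,\dots,e_k$ of~$G$.
Call $\eta\in\partial X$ \emph{bad} if it is the limit of rays $\pi_0,\dots,\pi_k\in\partial T$ such that each $\pi_i$ contains $e_i$ and no other~$e_j$.
Among any $k+1$ distinct rays from the root of a tree, each has an edge that lies on none of the others.
Since there are only countably many choices of $e_0,\dots,e_k$, it suffices to show that almost surely no point is bad.

\begin{clm}\label{clm_local}
There are constants $C$ and $h_0$ such that for all $\xi\in\partial X$ and $h\ge h_0$ the following holds.
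Outside an event of probability at most $C\exp(-\alpha kh)$, no $\eta$ with $(\eta,\xi)\ge h$ is bad.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_local}]
Put $L:=\frac54(2K+14)+1$, and choose $h_0$ so that $e_0,\dots,e_k$ lie in the open ball of radius $h_0-L$ around~$r$.
Let $p$ be the point with $|p|=h$ on a geodesic ray from $r$ to $\xi$, so that $(\xi,p)\ge h-3$ by~\eqref{eq_product}.
Let $x$ be a vertex with $d(x,p)\le1$.
None of these choices depends on the weights.

Let $F_i$ be the infimum of the weights of the $r$--$x$ walks along whole edges that use $e_i$ exactly once and use no other~$e_j$.
Then
\[F_i=w(e_i)+R_i,\]
where $R_i\in[0,\infty]$ depends only on the weights of edges other than $e_0,\dots,e_k$.

Suppose that some $\eta$ with $(\eta,\xi)\ge h$ is bad, with rays $\pi_0,\dots,\pi_k$.
Let $y_i$ be the first vertex on $\pi_i$ with $|y_i|\ge h$; then $|y_i|\le h+1$.
By~\eqref{eq_product} and~\eqref{eq_above},
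\[(y_i,p)\ge\min\{(y_i,\eta),(\eta,\xi),(\xi,p)\}-6\ge h-K-6.\]
So $d(y_i,p)\le2K+13$, and $G$ contains a $y_i$--$x$ path $Q_i$ of length at most~$L$.
All points of $Q_i$ have distance at least $h-L$ from~$r$.
Hence $Q_i$ avoids $e_0,\dots,e_k$, and
\[w(Q_i)\le t:=2L\exp(-\alpha(h-L)).\]
The points $z$ after $y_i$ on $\pi_i$ satisfy $|z|\ge(y_i,z)\ge h-K\ge h-L$, so $e_i$ comes before~$y_i$.
Thus $P_{y_i}$ followed by $Q_i$ is one of the walks in the definition of~$F_i$.
Since $P_x$ and $P_{y_i}$ are lightest paths, we obtain
\[w(P_x)\le F_i\le w(P_{y_i})+t\le w(P_x)+2t.\]
In particular, all $F_i$ are finite and
\begin{equation}\label{eq_tie}
|w(e_i)+R_i-F_0|\le2t\qquad\text{for }i=1,\dots,k.
\end{equation}

To bound the probability of~\eqref{eq_tie}, condition on the weights of all edges other than $e_1,\dots,e_k$.
This fixes $F_0$ and all $R_i$, so~\eqref{eq_tie} confines each of $w(e_1),\dots,w(e_k)$ to a given interval of length~$4t$.
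These $k$ weights are independent and have bounded densities.
Hence the probability is at most $t^k$ times a constant that depends only on $e_1,\dots,e_k$.
\end{proof}

Let $s:=\alpha k/\varepsilon$, so that $s>\dim_H(\partial X)$.
Given $\theta>0$, use $(*)$ to cover $\partial X$ by balls with centres $\xi_j$ and radii $\varrho_j$ such that $\sum_j\varrho_j^s<\theta$.
Define $h_j$ by $c_0\exp(-\varepsilon h_j)=\varrho_j$.
By~\eqref{eq_visual}, every $\eta$ in the $j$-th ball satisfies $(\eta,\xi_j)\ge h_j$.
If $\theta$ is small enough, then $h_j\ge h_0$ for all~$j$.
By Claim~\ref{clm_local}, there is then no bad point outside an event of probability at most
\[\sum_jC\exp(-\alpha kh_j)=C\sum_j(\varrho_j/c_0)^s\le Cc_0^{-s}\theta.\]
Letting $\theta\to0$ proves the lemma.
\end{proof}

\section{Tree-likeness of hyperbolic spaces}

The main theorem now follows by rescaling.

\begin{thm}\label{thm_main}
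Let $X$ be a proper $\delta$-hyperbolic geodesic space whose boundary has finite Assouad dimension, or just finite Hausdorff dimension.
For every $\Delta>0$ there is an $\real$-tree $T$ in $X$, rooted at $r$, with the following properties.
\begin{enumerate}[\upshape (i)]
\item The canonical map $\partial T\to\partial X$ exists and is surjective;
\item each of its fibres has at most $1+175\dim_H(\partial X)\le1+175\dim_A(\partial X)$ elements;
\item every point of $X$ has distance at most $\Delta$ from $T$;
\item every path and every ray in $T$ that starts at $r$ is $(25,27\delta)$-quasi-geodesic in~$X$.
\end{enumerate}
\end{thm}

\begin{proof}
Dividing the metric of $X$ by $\delta$ replaces $\varepsilon$ by $\varepsilon\delta$ in~\eqref{eq_visual} and leaves the metric on $\partial X$ unchanged.
So we may assume that $\delta=1$, and then $500\,\varepsilon\le500\ln\sqrt2<175$.
We may also assume that $\Delta\le\frac1{25}$.
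Let $T$ be the random tree of Section~\ref{sec_construction}.
Almost surely it satisfies (i) by Lemma~\ref{lem_map}, (ii) by Lemma~\ref{lem_count} with $k=1+\lfloor175\dim_H(\partial X)\rfloor$, (iii) by Lemma~\ref{lem_graph}(b), and (iv) by Lemmas~\ref{lem_taut} and~\ref{lem_lightest}.
\end{proof}

Theorem~\ref{thm_main} contains Lemma~6.1 and Theorems~6.6 and~6.7 of~\cite{Hamann}: by~(iii), nothing lies outside the closed $\Delta$-neighbourhood of $T$, whether or not $X$ is visual.
The tree may have finite branches, but they are not needed to follow geodesic rays.
By (i), (iv) and Proposition~\ref{prop_Morse}, every geodesic ray from $r$ stays within a distance depending only on $\delta$ of a single ray of~$T$.

If $X$ is a connected locally finite graph and $\delta\ge1$, we can skip Lemma~\ref{lem_graph} and take $G=X$, because the later lemmas use (b) only with $\Delta=1$.
Then $T$ is a spanning tree with (i), (ii) and~(iv), which also proves the main theorem of~\cite{HamannGraphs}.

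\section{The topological dimension of the boundary}

If $T$ is a locally finite tree and $\partial T\to\partial X$ is a continuous surjection whose fibres have at most $M$ elements, then $\partial X$ has topological dimension at most $M-1$.
This is a case of Hurewicz's theorem on dimension-raising maps, see \cite[Section~1.12]{Engelking} and \cite[Section~7]{Hamann}.

For the real hyperbolic spaces $\mathbb H^{n+1}$ we can choose $\delta$ and $\varepsilon$ independently of~$n$.
The boundary is an $n$-sphere, and $d_\varepsilon$ is bilipschitz equivalent to the $\varepsilon$-th power of the round metric.
So its Assouad dimension is $n/\varepsilon$, while $M\ge n+1$.
Hence the linear growth of the bound in Theorem~\ref{thm_main}(ii) cannot be avoided.
We have made no attempt to optimise the factor~$175$.

\end{document}
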